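# A one-bijection proof of the Han–Park count of hyperelliptic curves over $\mathbb P^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Park counted quasi-admissible odd-degree hyperelliptic curves over $\mathbb P^1_{\mathbb F_q}$ by height, with all lower order terms. Their proof uses inertia stacks and the Grothendieck ring of stacks. We give a short self-contained proof. Once the curves are written as Weierstrass equations, the count follows from Burnside's lemma and a single bijection: replace the gcd $h$ of the coefficients by $th+c$. The proof gives one closed formula for every genus, under a weaker hypothesis on the characteristic.

## 1. The theorem

Let $k=\mathbb F_q$ with $q$ odd, let $g\ge2$, and put $d=2g+1$. Following [HP, Definitions 1.2, 5.2, 5.7], a *quasi-admissible curve* of genus $g$ over $\mathbb P^1_k$ is a finite flat double cover $X\to H$ of a $\mathbb P^1$-bundle $H\to\mathbb P^1_k$, together with a section $\infty$ of $H$, such that:

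* **(a)** the fibres of $X\to\mathbb P^1_k$ have arithmetic genus $g$;
* **(b)** the section $\infty$, with multiplicity one, is a connected component of the branch divisor;
* **(c)** every singularity of a geometric fibre has the form $y^2=x^j$ with $j\le 2g$.

Isomorphisms are isomorphisms of covers that lie over the identity of $\mathbb P^1_k$ and preserve $\infty$.

The discriminant $\Delta$ of such a curve is a section of $\mathcal O(4gdn)$ for some integer $n\ge0$, and the curve is non-isotrivial exactly when $n\ge1$ (see Lemma 2). Its *height* is $q^{4gdn}$. Let $N(n)$ be the number of isomorphism classes of this height. The counting function of [HP] is
$$Z(B)=\sum_{n\ge1,\ q^{4gdn}\le B}N(n).$$
As in the formulas of [HP], curves with $\Delta\equiv0$ are included. The appendix gives the count without them.

For $1\le r\le g$, let $m_r$ be the number of multiples of $r$ in $\{2,\dots,d\}$, and let $w_r$ be twice their sum. Explicitly,
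$$m_1=2g,\quad w_1=2g(2g+3);\qquad m_r=\lfloor d/r\rfloor,\quad w_r=r\,m_r(m_r+1)\quad(r\ge2).$$
Let $\varphi$ be Euler's function, let $R=\{r: 1\le r\le g,\ 2r\mid q-1\}$, and put
$$c_m=\frac{(q^m-1)(1-q^{1-m})}{q-1}=\sum_{j=1}^{m-1}(q^j-q^{-j}).$$

**Theorem.** *Suppose that $\operatorname{char}k\nmid 2(2g+1)$. For every $n\ge1$,*
$$N(n)=\sum_{r\in R}2\varphi(r)\,c_{m_r}\,q^{nw_r}.\tag{1}$$
*For every $B\ge1$,*
$$Z(B)\le\sum_{r\in R}A_r\left(B^{w_r/(4gd)}-1\right),\qquad A_r=2\varphi(r)\,c_{m_r}\,\frac{q^{w_r}}{q^{w_r}-1},\tag{2}$$
*with equality whenever $B=q^{4gdn}$ for an integer $n\ge1$.*

Han and Park's Main Theorem [HP, 1.6, with the constants of Theorem 6.6] is the case $g=2,3,4$ and $\operatorname{char}k>2g+1$. The data for these genera are:

| $g$ | $(m_r,w_r)$ for $r=1,\dots,g$ | exponents $w_r/(4gd)$ |
|---|---|---|
| 2 | $(4,28),\ (2,12)$ | $7/10,\ 3/10$ |
| 3 | $(6,54),\ (3,24),\ (2,18)$ | $9/14,\ 2/7,\ 3/14$ |
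| 4 | $(8,88),\ (4,40),\ (3,36),\ (2,24)$ | $11/18,\ 5/18,\ 1/4,\ 1/6$ |

Their coefficient $a_{g,2r}$ is $A_r$ if $r\in R$ and $0$ otherwise. Their constant term $b_{g,2g}$ is $-\sum_{r\in R}A_r$. For example, $g=2$ gives
$$A_1=2\,\frac{q^{31}+q^{30}+q^{29}-q^{27}-q^{26}-q^{25}}{q^{28}-1},\qquad A_2=2\,\frac{q^{13}-q^{11}}{q^{12}-1}.$$
(In their formula for $g=4$, the term $q^{52}$ is a misprint for $q^{86}$.)

## 2. Previous proofs, and what is new

The proof in [HP] has three parts.

1. Using Fedorchuk's moduli theorem [F], the curves are identified with maps to the weighted projective stack $\mathcal P(4,6,\dots,4g+2)$.
2. The class of the stack of such maps is computed in the Grothendieck ring. This takes an induction for monic coprime polynomials, a stratification by vanishing leading coefficients, and a double induction on the strata [HP, Propositions 4.4, 4.5, 4.7].
3. Weighted counts are converted to counts of isomorphism classes by decomposing an inertia stack [HP, Theorem 1.1, §§2–3].

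Banerjee, Park and Schmitt [BaPS, Theorem 1.4] rederive the weighted count from étale cohomology. The related problem of counting all rational points of a weighted projective stack is solved with height zeta functions by Phillips [P], Bejleri–Park–Satriano [BePS] and Aytekin [A].

The simplest earlier method I know for counting coprime tuples is to sort all tuples by the degree of their gcd and then invert the resulting convolution. García-Armas, Ghorpade and Ram [GGR, Theorem 4.1] do this for monic tuples, and trace the argument to Knuth. Benjamin and Bennett [BB] give a bijective proof for monic polynomials through the Euclidean algorithm.

The main contribution here is a simpler proof. Lemma 1 replaces all of part 2 by a one-line bijection. We normalize only the gcd, so non-monic entries, zero entries and the point $t=\infty$ need no separate cases. There is no sum over gcds to invert, and no induction or Euclidean algorithm. Part 3 becomes Burnside's lemma for $k^\times$, and part 1 becomes a change of variables on two charts. The proof uses no stacks, motives, cohomology or zeta functions, and quotes no result from the papers above.

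As by-products we obtain the weaker hypothesis on the characteristic and the formula for all $g$. For $g\ge5$, [HP, Proposition 4.10] gives an algorithm.

Several ingredients are classical. Factoring out the gcd is the idea of Knuth and [GGR], and Lemma 1 turns their recurrence into a direct map. The local normal form in Lemma 2 is standard (see [L]). Counting elliptic surfaces through their equations goes back to de Jong [dJ]. Salami and Shaska [SS] use Burnside's lemma to count the $\mathbb F_q$-points of a weighted projective stack.

## 3. The proof

Call a tuple of polynomials *coprime* if the gcd of all its entries is $1$. For a tuple $e=(e_1,\dots,e_m)$ of non-negative integers, put $|e|=\sum e_j$ and
$$V(e)=\{f\in k[t]^m:\ \deg f_j\le e_j\text{ for all }j,\text{ with equality for some }j\}.$$
The coefficients of $t^{e_j}$ in $f_j$ form an arbitrary nonzero vector of $k^m$, and the other $|e|$ coefficients are free. So $\#V(e)=(q^m-1)q^{|e|}$.

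### The bijection

**Lemma 1.** *If all $e_j\ge1$, then $V(e)$ contains exactly $(q-1)\,c_m\,q^{|e|}$ coprime tuples.*

*Proof.* Every nonzero tuple is uniquely $h\,b$, with $h$ a monic polynomial and $b$ a coprime tuple. Every nonconstant monic polynomial is uniquely $th+c$, with $h$ monic and $c\in k$. Hence
$$(c,\ h\,b)\longmapsto(th+c)\,b$$
is a bijection from $k\times\{\text{nonzero tuples}\}$ onto the set of nonzero tuples that are not coprime.

This map raises the degree of each nonzero entry by exactly one and keeps zero entries zero. It therefore carries $k\times V(e_1-1,\dots,e_m-1)$ onto the non-coprime part of $V(e)$. The coprime part thus has size
$$(q^m-1)\left(q^{|e|}-q\cdot q^{|e|-m}\right)=(q-1)\,c_m\,q^{|e|}.\qquad\blacksquare$$

### Curves as equations

Let $T_n$ be the set of coprime tuples $(a_2,\dots,a_d)\in V(4n,6n,\dots,2dn)$. Let $u\in k^\times$ act on $T_n$ by $a_i\mapsto u^{2i}a_i$.

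**Lemma 2.** *The equation*
$$y^2=f(x)=x^d+a_2x^{d-2}+a_3x^{d-3}+\dots+a_d\tag{3}$$
*gives a bijection from $\bigsqcup_{n\ge0}T_n/k^\times$ to the set of isomorphism classes of quasi-admissible curves. A curve coming from $T_n$ has height $q^{4gdn}$, and is isotrivial exactly when $n=0$.*

*Proof.* **One chart.** Let $S=k[t]$ or $k[t^{-1}]$. Since $S$ is a principal ideal domain, $(H,\infty)$ restricts to $(\mathbb P^1_S,\infty)$, and every line bundle on $\mathbb P^1_S$ is some $\mathcal O(j)$. Since $2$ is invertible, a double cover satisfying (a) is given by $y^2=F(x,z)$, with $F$ a binary form of degree $2g+2$ over $S$.

Condition (b) says that $F(x,1)$ has degree $d$ and that its leading coefficient $\lambda$ is a unit. Substituting $(\lambda x,\lambda^{g+1}y)$ for $(x,y)$ makes the equation monic. Since $d$ is invertible, a translation of $x$ then gives (3).

Condition (c) says that $f$ is not of the form $(x-\rho)^d$ in any geometric fibre. The missing $x^{d-1}$ term would force $\rho=0$. So (c) says that the $a_i$ have no common zero.

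**Changes of coordinates.** Over any $k$-algebra that is a domain, an isomorphism between two covers (3) preserves $\infty$ and the module of trace-zero functions, which is generated by $y$. It therefore has the form $x'=\alpha x+\beta$, $y'=\gamma y$, with $\alpha,\gamma$ units. Comparing the top two coefficients in $f'(\alpha x+\beta)=\gamma^2f(x)$, where $y'^2=f'(x')$ is the second equation, gives $\alpha^d=\gamma^2$ and $\beta=0$. Put $u=\gamma/\alpha^g$. Then
$$x'=u^2x,\qquad y'=u^dy,\qquad a_i'=u^{2i}a_i.\tag{4}$$
Conversely, every unit $u$ defines such an isomorphism.

**Gluing.** A curve over $\mathbb P^1_k$ thus consists of two equations, with coefficients $a_i\in k[t]$ and $a_i'\in k[t^{-1}]$, glued by a unit $u=ct^{-n}$ of $k[t,t^{-1}]$. Rescaling the second equation makes $c=1$, so that $a_i'=t^{-2in}a_i$. These lie in $k[t^{-1}]$ exactly when $\deg a_i\le2in$ for all $i$. They have no common zero at $t=\infty$ exactly when equality holds for some $i$, which forces $n\ge0$. So the curves are precisely those given by tuples in the sets $T_n$.

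An isomorphism between curves from $T_n$ and $T_{n'}$ is given on the two charts by units $u_0,u_1\in k^\times$ satisfying $u_1t^{-n}=t^{-n'}u_0$. This means $n=n'$ and $u_0=u_1$. Hence the isomorphism classes are the $k^\times$-orbits.

Under (4) the discriminant is multiplied by $u^{2d(d-1)}=u^{4gd}$, so it is a section of $\mathcal O(4gdn)$. If $n=0$, the family is constant. If $n\ge1$, a nonzero $a_i$, viewed as a section of $\mathcal O(2in)$, vanishes at some geometric point but not at all of them. By (4) over $\bar k$, the fibres are not all isomorphic. $\blacksquare$

### Proof of the Theorem

Let $n\ge1$. By Lemma 2 and Burnside's lemma,
$$N(n)=\frac1{q-1}\sum_{u\in k^\times}\#\{a\in T_n: u\cdot a=a\}.$$
Let $r$ be the order of $u^2$. Then $u$ fixes $a$ exactly when $a_i=0$ for all $i$ not divisible by $r$.

If $r>g$, at most one entry survives. It would have positive degree, so no such tuple is coprime. If $r\le g$, then $m_r$ entries survive, and their degree bounds sum to $nw_r$. By Lemma 1, $u$ has $(q-1)\,c_{m_r}q^{nw_r}$ fixed points.

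Squaring maps $k^\times$ two-to-one onto a cyclic group of order $(q-1)/2$. So a given $r$ occurs for $2\varphi(r)$ values of $u$ if $2r\mid q-1$, and for none otherwise. This proves (1).

Finally, put $\nu=\lfloor(\log_qB)/(4gd)\rfloor$. Summing (1) over $1\le n\le\nu$ gives
$$Z(B)=\sum_{r\in R}A_r\,(q^{\nu w_r}-1).$$
Each $A_r$ is positive, and $q^\nu\le B^{1/(4gd)}$, with equality when $B=q^{4gdn}$. This proves (2) and its equality case. $\blacksquare$

## Appendix. Discarding the curves with $\Delta\equiv0$

This appendix is not used above. The formulas of [HP] count every curve coming from $T_n$ with height $q^{4gdn}$. This includes generically singular curves, such as $y^2=x^5+t^4x^3+x^2$. However, a sentence in [HP, Definition 6.5] assigns infinite height to a vanishing discriminant. Under that convention (2) remains an upper bound, but the equality needs correction terms, which we now compute.

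Assume $\operatorname{char}k>d$ and $n\ge1$. Let $N^{\rm sm}(n)$ count the classes in $T_n/k^\times$ with $\Delta\not\equiv0$. Put $\Theta(s)=\sum_{j\ge0}Q^{j(j+1)}z^js^j$, and define polynomials in $Q,z$ by
$$P_1=\frac1{Q^2z}\,[s^d]\,\frac{\Theta(s)}{\Theta(s^2)},\qquad P_r=[s^{m_r}]\,\frac{\Theta(s)}{(1+s)\,\Theta(s^2)}\quad\text{if }r\ge2\text{ and }d-rm_r\le1.$$
Put $P_r=0$ for the remaining $r$. Let $\Lambda$ be the linear map sending $z^j$ to $c_j$. Note that $c_0=c_1=0$.

**Proposition.** $\displaystyle N^{\rm sm}(n)=\sum_{r\in R}2\varphi(r)\,\Lambda\big(P_r(q^{nr},z)\big).$

*Proof.* By Burnside's lemma as above, we must count the $a\in T_n$ supported on multiples of $r$ for which $f$ is squarefree in $k(t)[x]$. By inclusion–exclusion this number is $\sum_D\mu(D)\sigma(D)$. Here $D$ runs over the reduced effective divisors of $\mathbb P^1_k$, and $\mu$ is the Möbius function. The term $\sigma(D)$ counts the squarefree $f$ of this shape with all $a_i\in H^0(\mathcal O(2in)(-D))$. The sum is finite, since a squarefree $f$ has $a\ne0$.

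Let $M_D$ be the set of polynomials $G=Y^j+b_1Y^{j-1}+\dots+b_j$, for $j\ge0$, with $b_i\in H^0(\mathcal O(2nri)(-D))$. Membership amounts to a lower bound, at each place, on the valuations of all roots of $G$, the bound being strict at the points of $D$. So $M_D$ is closed under products and monic factors.

Let $\Theta_D(s)$ count $M_D$ by degree. It depends only on $\deg D$. For $\deg D\le2$ it equals $\Theta(s)$ with $Q=q^{nr}$ and $z=q^{1-\deg D}$. Each member of $M_D$ is uniquely a squarefree member times the square of a member. So the squarefree members have series $\Theta_D(s)/\Theta_D(s^2)$. Dividing by $1+s$ imposes $G(0)\ne0$.

If $r=1$, the group $H^0(\mathcal O(2n)(-D))$ acts freely, by translating $Y$, on the squarefree members of degree $d$. Each orbit contains exactly one member with $b_1=0$. If $r\ge2$, then $f=x^{d-rm_r}G(x^r)$ with $G\in M_D$ of degree $m_r$. This is squarefree exactly when $d-rm_r\le1$, $G$ is squarefree and $G(0)\ne0$.

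In both cases $\sigma(D)$ depends only on $\deg D$, and it equals $P_r(q^{nr},q^{1-\deg D})$ when $\deg D\le2$. The reciprocal of the zeta function of $\mathbb P^1_k$ is $\sum_D\mu(D)s^{\deg D}=1-(q+1)s+qs^2$. Hence summing over $D$ replaces $z^j$ by $q^j-(q+1)+q^{1-j}=(q-1)c_j$. $\blacksquare$

For $g=2$ one finds $P_1=Q^{28}z^4-Q^{12}z^3-Q^6z^2+Q^4z^2$ and $P_2=Q^6z^2-2Q^2z+1$. Therefore
$$N^{\rm sm}(n)=N(n)-2c_3\,q^{12n}-2c_2\,(q^{6n}-q^{4n}).$$
So in genus 2 the choice of convention already changes the coefficient of $B^{3/10}$.
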